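\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{2^{\aleph_0}}

\title{\bf\large On the list colouring of the power graph and\\ the enhanced power graph of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{power graph} of a group, two elements are joined when one of them lies in the cyclic subgroup generated by the other. This graph is known to be perfect and countably colourable. We extend both facts to list colourings. If all element orders are at most $m$ and at most $N$ distinct lists occur, then an induced subgraph with clique number $\omega$ can be coloured from lists of size $\omega+O(\sqrt{m\ln N})$. The error term has the best possible order for $m^4\le N\le 2^m$. For every group of unbounded exponent we determine the list chromatic number: it is $\aleph_1$ if some element of infinite order has at least $\cc$ roots, and $\aleph_0$ otherwise. We also find exactly how much of the Axiom of Choice is needed to colour groups of bounded exponent, and we give a list colouring theorem for the \emph{enhanced power graph}.
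\end{abstract}

\section{Introduction}

We first fix our terminology for graphs and for groups.

The clique number and the chromatic number of a graph $\Gamma$ are written $\omega(\Gamma)$ and $\chi(\Gamma)$. A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colours, and an \emph{$L$-colouring} is a proper colouring in which each $v$ takes its colour from $L(v)$. The \emph{list chromatic number} $\chi_\ell(\Gamma)$ is the least cardinal $k$ such that an $L$-colouring exists whenever all lists have size $k$; see \cite{ert}. For a cardinal $N\ge1$ we define $\chi_N(\Gamma)$ in the same way, but allow only assignments with at most $N$ distinct lists. Thus
\[\chi(\Gamma)=\chi_1(\Gamma)\le\chi_N(\Gamma)\le\chi_\ell(\Gamma),\]
and $\chi_N(\Gamma)=\chi_\ell(\Gamma)$ once $N$ is at least the number of vertices.

We write $o(x)$ for the order of a group element $x$, and $C_n^j$ for the direct product of $j$ cyclic groups of order $n$. An element $y$ is a \emph{root} of $x$ if $x$ is a power of $y$. Euler's function is denoted by $\phi$, and the number of divisors of $n$ by $\tau(n)$. The Axiom of Choice is assumed except in Section~\ref{choice}.

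The \emph{power graph} $\G(G)$ of a group $G$ has the elements of $G$ as vertices, with distinct $x,y$ adjacent when $x\in\langle y\rangle$ or $y\in\langle x\rangle$. For $X\subseteq G$, the symbols $\omega(X)$, $\chi_N(X)$ and so on refer to the subgraph of $\G(G)$ induced on $X$. In the \emph{enhanced power graph} $\G_e(G)$, distinct $x,y$ are adjacent when $\langle x,y\rangle$ is cyclic.

Aalipour, Akbari, Cameron, Nikandish and Shaveisi \cite[Theorem 15]{aacns} proved that if $G$ has exponent $n$, then $\G(G)$ is perfect and
\begin{equation}\label{formula}
\chi(G)=\omega(G)=\max_C\sum_{d\in C}\phi(d)\le n,
\end{equation}
where $C$ runs over the chains of element orders under divisibility. Perfectness was obtained independently for finite groups in \cite{fmw}, and it holds for power graphs of general algebras \cite{cameron}. Shitov \cite{shitov} answered a question of \cite{aacns} by showing that the power graph of any group, and indeed of any power-associative magma, is countably colourable. Cameron and Phan \cite{cp} proved that, for $G$ of bounded exponent, the clique number and the chromatic number of $\G_e(G)$ both equal the largest element order.

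All these theorems concern $\chi_1$. For general perfect graphs they would say nothing about $\chi_\ell$, which is unbounded already on bipartite graphs \cite{ert}. To our knowledge, list colourings of power graphs have not been studied before. Our results are the following.
\begin{itemize}\itemsep0pt
\item In Section~\ref{bounded} we prove that if all element orders are at most $m$, then
\[\chi_N(X)\le\omega(X)+c\sqrt{m\ln N}\]
for every $X\subseteq G$, with an absolute constant $c$ (Theorem~\ref{main}). The case $N=1$ is the theorem of \cite{aacns}. It follows that \eqref{formula} gives the list chromatic number asymptotically for cyclic, symmetric and general linear groups.
\item In Section~\ref{sharp} we show that the error term is optimal, up to the value of $c$, for $m^4\le N\le2^m$. We also show that for list colouring the bound $n$ in \eqref{formula} is attained for every $n$.
\item In Section~\ref{unbounded} we determine $\chi_N(G)$ for every $N$ and every group of unbounded exponent (Theorem~\ref{exact}). This rests on a colouring theorem for power-associative magmas which contains Shitov's theorem as the case of a single list.
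\item In Section~\ref{choice} we settle the problem, raised at the end of \cite{aacns}, of colouring without the Axiom of Choice. The equality $\chi=\omega$ in \eqref{formula} is equivalent to the axiom of choice for $n$-element sets for all $n$.
\end{itemize}
Section~\ref{enhanced} gives an asymptotic list version of the theorem of Cameron and Phan.

\section{List colouring of power graphs}

\subsection{Groups of bounded exponent}\label{bounded}

We use the following standard estimates \cite[Appendix A]{as}. If $B$ is a binomial random variable with $n$ trials and mean $\mu>0$, and $a>0$, then
\begin{equation}\label{chernoff}
\Pr(B<\mu-a)\le e^{-2a^2/n}\qquad\text{and}\qquad\Pr(B<\mu-a)\le e^{-a^2/(2\mu)}.
\end{equation}

\begin{lem}\label{greedy}
If all elements of $X\subseteq G$ have order at most $m$, then $\chi_\ell(X)\le m$.
\end{lem}

\begin{proof}
Well-order $X$ so that element orders do not decrease. The earlier neighbours of $x$ lie in $\langle x\rangle\setminus\{x\}$, so there are fewer than $m$ of them. Now colour greedily.
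\end{proof}

The next lemma lets us treat $N$ lists almost as if they were a single interval of colours. Random splitting of the colours goes back to \cite{ert}, and repeated halving was used by Alon \cite{alon}; it is also a familiar device in discrepancy theory. All intervals below are open on the left and closed on the right.

\begin{lem}\label{intervals}
Let $N\ge2$ be an integer, put $t=3\ln N$, and let $\mathcal L$ be a family of at most $N$ sets of finite size $k$. One can attach a set $S(I)$ to each interval $I\subseteq(0,k]$ so that
\begin{enumerate}\itemsep0pt
\item[\rm(i)] disjoint intervals receive disjoint sets;
\item[\rm(ii)] if $y\ge0$ and $I$ has length $(\sqrt y+30\sqrt t)^2$, then $|L\cap S(I)|\ge y$ for all $L\in\mathcal L$.
\end{enumerate}
\end{lem}

\begin{proof}
Bisect $(0,k]$ repeatedly until the pieces have length at most $1$, and call all the intervals which arise \emph{dyadic}. We define sets $S_J$ for dyadic $J$, such that the sets of the two halves of $J$ partition $S_J$, and
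\begin{equation}\label{dyadic}
|L\cap S_J|\ge x-4\sqrt{tx}\qquad(L\in\mathcal L),
\end{equation}
where $x$ is the length of $J$. Start with $S_{(0,k]}=\bigcup\mathcal L$, and suppose that $S_J$ has been defined.

If $x\le16t$, then \eqref{dyadic} is vacuous for the halves of $J$, and any partition will do. Otherwise $n=\lceil x-4\sqrt{tx}\rceil$ satisfies $1\le n\le x$. Mark $n$ elements in each $L\cap S_J$, and send each element of $S_J$ to one of the two halves, independently and uniformly at random. By \eqref{chernoff}, a given half receives fewer than $n/2-\sqrt{tn/2}$ of the elements marked for a given $L$ with probability at most $e^{-t}$. As $2Ne^{-t}<1$, there is a partition in which each half receives at least
\[\frac n2-\sqrt{\frac{tn}2}\ \ge\ \frac x2-\Big(2+\frac1{\sqrt2}\Big)\sqrt{tx}\ \ge\ \frac x2-4\sqrt{\frac{tx}2}\]
elements of every $L$. This completes the construction.

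Let $S(I)$ be the union of the sets $S_J$ with $J\subseteq I$. Then (i) holds. Let $I$ have length $\lambda=(\sqrt y+30\sqrt t)^2$, which exceeds $1$. The maximal dyadic intervals inside $I$ are pairwise disjoint, and they cover all of $I$ except for a set of length at most $2$. At most two of them have any given length, since among three the middle one would have its parent inside $I$. So the square roots of their lengths add up to at most $2\sqrt\lambda/(1-2^{-1/2})<7\sqrt\lambda$. By \eqref{dyadic},
\[|L\cap S(I)|\ge\lambda-2-28\sqrt{t\lambda}\ge\sqrt\lambda\,(\sqrt\lambda-30\sqrt t)=\sqrt{\lambda y}\ge y.\qedhere\]
\end{proof}

We can now prove our first main theorem. No attempt is made to optimize the constant.

\begin{thm}\label{main}
Let $G$ be a group whose element orders are at most $m$. For every $X\subseteq G$ and every positive integer $N$,
\[\omega(X)\le\chi_N(X)\le\min\big\{m,\ \omega(X)+c\sqrt{m\ln N}\big\},\]
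where $c=7500$.
\end{thm}

\begin{proof}
The lower bound is clear, and the bound $m$ is Lemma~\ref{greedy}. By a \emph{class} we mean a non-empty set $E$ consisting of all elements of $X$ which generate a given cyclic subgroup. Let $d(E)$ be the order of this subgroup, so that $|E|\le d(E)$. Write $E'<E$ if $\langle E'\rangle$ is a proper subgroup of $\langle E\rangle$. Adjacent vertices lie in equal or comparable classes, and the union of a chain of classes is a clique.

\smallskip
\noindent\textbf{Case 1: $N=1$.} Here we repeat the argument of \cite{aacns}. Let $h(E)$ be the largest size of the union of a chain of classes with top member $E$. Give the elements of $E$ the distinct colours $h(E)-|E|+1,\ldots,h(E)$. If $E'<E$, then $h(E')\le h(E)-|E|$. So this is a proper colouring with at most $\omega(X)$ colours.

\smallskip
\noindent\textbf{Case 2: $N\ge2$.} Put $t=3\ln N$. We may assume that $t<m$, since otherwise the minimum is $m$. Let
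\[k=\omega(X)+\lceil4321\sqrt{tm}\rceil\le\omega(X)+c\sqrt{m\ln N}.\]
Take an assignment of at most $N$ distinct lists of size $k$, and apply Lemma~\ref{intervals} to these lists.

The interval $I_0=(0,961t]$ lies in $(0,k]$ and has length $(\sqrt t+30\sqrt t)^2$. So every list has at least $t$ colours in $S(I_0)$. By Lemma~\ref{greedy}, the elements of $X$ of order at most $t$ can be properly coloured from their lists with colours in $S(I_0)$.

Call a class $E$ \emph{large} if $d(E)>t$. For such a class put
\[\lambda(E)=(\sqrt{|E|}+30\sqrt t)^2\le|E|+960\sqrt{t\,d(E)}.\]
Let $b(E)$ be the maximum of $961t+\sum_i\lambda(E_i)$ over all chains $E_1<\cdots<E_r=E$ of large classes, and let $I_E=(b(E)-\lambda(E),b(E)]$. Then $I_E$ is disjoint from $I_0$, and also from $I_{E'}$ for every large class $E'<E$.

Along a chain we have $\sum_i|E_i|\le\omega(X)$. Moreover each $d(E_i)$ is at least twice the previous one, so $\sum_i\sqrt{d(E_i)}\le3.5\sqrt m$. Hence
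\[b(E)\le961t+\omega(X)+3360\sqrt{tm}\le k,\]
and $I_E\subseteq(0,k]$. Every list therefore has at least $|E|$ colours in $S(I_E)$, and we give the elements of $E$ distinct colours from their lists in $S(I_E)$. By Lemma~\ref{intervals}(i), the resulting colouring of $X$ is proper.
\end{proof}

\begin{cor}\label{finite}
If $G$ is a finite group with largest element order $m$, then
\[\omega(G)\le\chi_\ell(G)\le\omega(G)+c\sqrt{m\ln|G|}.\]
Consequently $\chi_\ell(G)=(1+o(1))\,\omega(G)$ along any sequence of groups with $m\to\infty$ and $\ln|G|=o\big(m/(\ln\ln m)^2\big)$.
\end{cor}

\begin{proof}
Take $N=|G|$ in Theorem~\ref{main}. For the second assertion, note that $\omega(G)\ge\phi(m)$, and that $m/\ln\ln m=O(\phi(m))$ by \cite[Theorem 328]{hw}.
\end{proof}

\begin{example}
The last condition holds, as $|G|\to\infty$, for cyclic groups. It holds for $S_n$, where $m\ge r(r+1)$ with $r=\lfloor(n-1)/2\rfloor$ and $\ln|G|\le n\ln n$. It also holds for $\mathrm{GL}(n,q)$, where $m\ge q^n-1$ and $\ln|G|\le n^2\ln q$.
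\end{example}

\subsection{Sharpness of the bounds}\label{sharp}

Both upper bounds of Theorem~\ref{main} will be matched by means of one construction.

\begin{lem}\label{forcing}
Let $n\ge2$. For each divisor $d$ of $n$ let $s_d$ be an integer with $0\le s_d\le\phi(d)$, where $s_n\ge1$. For the divisors $d<n$ with $s_d>0$, let $L_d$ be pairwise disjoint sets of finite size $k$. Let $\mathcal F$ be a non-empty finite family of $k$-sets such that, for every choice of $s_d$-subsets $S_d\subseteq L_d$, some $F\in\mathcal F$ satisfies
\[\Big|F\setminus\bigcup_dS_d\Big|<s_n.\]
Suppose that $X\subseteq C_n^j$ contains exactly $s_d$ generators of each cyclic subgroup of order $d$, for all $d$. If $j$ is large enough, then there is a list assignment $L$ on $X$, using only the sets $L_d$ and members of $\mathcal F$, which admits no $L$-colouring.
\end{lem}

\begin{proof}
Let $u$ be the number of elements of $C_n^j$ of order less than $n$, and let $z$ be the number of cyclic subgroups of order $n$. Then $u\le\sum_{p\mid n}(n/p)^j\le n(n/2)^j$, where $p$ runs over primes, and $z\ge(n^j-u)/n$. So $z/u\to\infty$ as $j\to\infty$.

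Give the list $L_d$ to the elements of $X$ of order $d<n$. For each cyclic subgroup $Z$ of order $n$, independently, choose $F_Z\in\mathcal F$ uniformly at random, and give this list to the generators of $Z$ in $X$.

The elements of $X$ of order less than $n$ have at most $k^u$ proper colourings from their lists. Fix one of them. For each $Z$, the elements of order $d<n$ in $X\cap Z$ form a clique, so they use an $s_d$-subset of $L_d$. With probability at least $1/|\mathcal F|$, fewer than $s_n$ colours of $F_Z$ remain unused on $Z$. In that event the colouring cannot be extended to the $s_n$ generators of $Z$ in $X$, each of which is adjacent to all other elements of $Z$. Thus the expected number of these colourings which extend to $X$ is at most $k^u(1-1/|\mathcal F|)^z$. This is less than $1$ for large $j$.
\end{proof}

\begin{thm}\label{attained}
Let $n\ge2$ and $N\ge2^{n\tau(n)}$. For all sufficiently large $j$,
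\[\chi_N(C_n^j)=\chi_\ell(C_n^j)=n.\]
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{greedy}. Apply Lemma~\ref{forcing} with $s_d=\phi(d)$ and $k=n-1$, taking for $\mathcal F$ the family of all $k$-subsets of $P=\bigcup_dL_d$. A set $\bigcup_dS_d$ has $n-\phi(n)\le k$ elements. So it lies in some $F\in\mathcal F$, and $F$ has only $\phi(n)-1$ further elements. Finally, all the lists are subsets of $P$, and $|P|\le n\tau(n)$.
\end{proof}

\begin{cor}
Let $n\ge2$. The equality $\chi_\ell(G)=\omega(G)$ holds for all groups of exponent $n$ if and only if $n$ is a prime power.
\end{cor}

\begin{proof}
If $n$ is a prime power, then $G$ has a cyclic subgroup of order $n$. This subgroup is a clique, and Lemma~\ref{greedy} applies. Otherwise the divisors of $n$ do not form a chain, so \eqref{formula} gives $\omega(C_n^j)<n$, and Theorem~\ref{attained} applies.
\end{proof}

\begin{remark}\label{linear}
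If $r\ge5$ is prime, then $G=C_{6r}^j$ has $m=6r$ and $\omega(G)=5r-4$, while $\chi_N(G)=6r$ for $N=2^{8m}$ and large $j$. So even for $X=G$ the error can be linear in $m$ when $\ln N$ is linear in $m$.
\end{remark}

We now turn to the square root term.

\begin{thm}\label{lower}
Let $m\ge16$ and $N$ be integers with $m^4\le N\le2^m$. There are a finite abelian group $G$ with element orders at most $m$, and a subset $X\subseteq G$, such that
\[\chi_N(X)\ge\omega(X)+\Big\lfloor\tfrac1{21}\sqrt{m\ln N}\Big\rfloor.\]
\end{thm}

\begin{proof}
Choose $n=3\cdot2^b$ with $n\le m<2n$, so that $b\ge2$, and put $s=n/6$. Then $m/12<s\le m/6$, $\phi(n/2)=\phi(n/3)=s$ and $\phi(n)=2s$. Let $s_d=s$ for $d\in\{n,n/2,n/3\}$ and $s_d=0$ otherwise, and take $X\subseteq C_n^j$ as in Lemma~\ref{forcing}. Neither of $n/2$ and $n/3$ divides the other, so $\omega(X)=2s$.

Put $a=\lfloor\sqrt{s\ln N}/6\rfloor$. Then $a\ge\lfloor\sqrt{m\ln N}/21\rfloor$, and $a\le s/2$ because $\ln N\le m\ln2<9s$. We may assume that $a\ge1$. It suffices to show that $\chi_N(X)>k$, where $k=2s+a-1$.

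Let $P=L_{n/2}\cup L_{n/3}$, a set of size $2k$. Given a $2s$-subset $U$ of $P$, call a $k$-subset $F$ of $P$ \emph{good for $U$} if $|F\setminus U|=s-1$. With $h=s+a-1$, the number of good sets is
\[\binom{2s}{s+a}\binom{2h}{h-a}.\]
We have $\ln\frac{1+x}{1-x}\le3x$ for $0\le x\le\frac12$. Hence, for $g\in\{s,h\}$,
\[\binom{2g}{g\pm a}\ge\binom{2g}g\Big(\frac{g-a}{g+a}\Big)^a\ge\frac{4^g}{2g+1}\,e^{-3a^2/g}\ge\frac{4^g}{3s}\,e^{-3a^2/s}.\]
Since $s+h=k$ and $6a^2/s\le\frac16\ln N$, a random $k$-subset of $P$ is good for $U$ with probability at least $\rho=N^{-1/6}/(9s^2)$.

Choose $\lceil4s/\rho\rceil$ random $k$-subsets independently. The probability that some $U$ has no good set among them is at most $4^ke^{-4s}$, which is less than $1$ as $k<5s/2$. So there is a family $\mathcal F$ as required in Lemma~\ref{forcing}, and the total number of lists is at most
\[|\mathcal F|+2\le36s^3N^{1/6}+3\le\tfrac16m^3N^{1/6}+3\le N.\]
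The lemma now gives $\chi_N(X)>k$ for large $j$.
\end{proof}

\subsection{Groups of unbounded exponent}\label{unbounded}

Here we work in the generality of \cite{shitov}. A \emph{power-associative magma} $M$ is a set with a binary operation in which each element generates an associative submagma. Put $P(x)=\{x^k:k\ge1\}$. We say that $x$ has \emph{infinite order} if $P(x)$ is infinite, in which case the elements $x^k$ are all distinct.

Let $D(x)$ denote the set of powers of $x$. In a magma this means $P(x)$, and in a group it may mean either $P(x)$ or $\langle x\rangle$; the proofs cover both conventions. Distinct elements $x,y$ are adjacent if $x\in D(y)$ or $y\in D(x)$.

Shitov colours an element $x$ of infinite order by a pair $(a,b)$ with $x^a=g^b$, where $g$ is a fixed representative of the connected component of $x$ among the elements of infinite order. We keep his representatives, but list colouring needs a finer decomposition.

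\begin{lem}\label{blocks}
There is a partition of $M$ into countable sets, called blocks, such that each element of finite order forms a block by itself, and each set $D(x)$ meets only finitely many blocks.
\end{lem}

\begin{proof}
In a group, $\langle x\rangle$ is the union of $P(x)$, $P(x^{-1})$ and the identity. So it is enough to treat the sets $P(x)$ with $x$ of infinite order. Recall that a non-empty set of positive integers which is closed under addition contains all sufficiently large multiples of its greatest common divisor.

Call two elements $x,y$ of infinite order \emph{commensurable} if $x^a=y^b$ for some $a,b\ge1$. This is an equivalence relation; choose a representative in each class. If $g$ is the representative for $x$, then
\[A(x)=\{j\ge1:x^j\in P(g)\}\]
is non-empty and closed under addition. Let $d(x)$ be its greatest common divisor. Since $A(x^k)=\{j:jk\in A(x)\}$, we have
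\begin{equation}\label{level}
d(x^k)=d(x)/\gcd(k,d(x)).
\end{equation}

Write $x\approx y$ if $d(x)=d(y)$ and $x^a=y^b$ for some $a,b\ge1$ coprime to $d(x)$. This is an equivalence relation which refines commensurability. For each $\approx$-class $K$, choose $h\in K$ and let $H_K$ be the submagma generated by $h$ and its representative $g$. This submagma is countable. The blocks are the sets $K\cap H_K$, together with the singletons of all remaining elements of $M$.

Let $y\in K$. The set $\{j\ge1:y^j\in H_K\}$ is closed under addition. It contains $A(y)$, and it contains an integer coprime to $d(y)$ because $y\approx h$. So its greatest common divisor is $1$, and
\begin{equation}\label{cofinite}
y^j\in H_K\quad\text{for all but finitely many }j\ge1.
\end{equation}

Now let $x$ have infinite order and put $d=d(x)$. Then $P(x)$ is the union of the finitely many sets $P_u=\{x^k:k\ge1,\ \gcd(k,d)=u\}$, where $u\mid d$. Fix $u$, put $y=x^u$, and let $K$ be the $\approx$-class of $y$. By \eqref{level}, $d(y)=d/u$. The elements of $P_u$ are the powers $y^j$ with $j$ coprime to $d/u$, so they lie in $K$, again by \eqref{level}. By \eqref{cofinite}, all but finitely many of them lie in the block $K\cap H_K$.
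\end{proof}

The following is the standard closure argument for set mappings (compare \cite{fodor}), applied to blocks.

\begin{lem}\label{order}
The blocks can be well-ordered so that each vertex has neighbours in only finitely many blocks preceding its own.
\end{lem}

\begin{proof}
Call a set $\mathcal W$ of blocks \emph{closed} if, whenever $x\in B\in\mathcal W$, every block meeting $D(x)$ belongs to $\mathcal W$. Unions of closed sets are closed, and each block belongs to a countable closed set. Hence the set of all blocks is the union of a well-ordered increasing chain of closed sets $\mathcal W_\alpha$, starting from the empty set and taking unions at limits, in which each difference $\mathcal W_{\alpha+1}\setminus\mathcal W_\alpha$ is countable. Arrange each difference as a finite or simply infinite sequence, and concatenate these sequences.

Let $x\in B\in\mathcal W_{\alpha+1}\setminus\mathcal W_\alpha$. The powers of $x$ meet finitely many blocks. No root of $x$ lies in a block of $\mathcal W_\alpha$, because $\mathcal W_\alpha$ is closed. Finally, $B$ has only finitely many predecessors outside $\mathcal W_\alpha$.
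\end{proof}

\begin{thm}\label{magma}
Let $M$ be a group or a power-associative magma, and let $L$ assign an infinite list to each of its elements. Suppose that, for each element $g$ of infinite order, fewer than $\cc$ distinct lists occur on the roots of $g$. Then the power graph of $M$ has an $L$-colouring.
\end{thm}

\begin{proof}
For each list $\Lambda$ which occurs, fix a non-principal ultrafilter $\mathcal U_\Lambda$ on the set of all colours, with $\Lambda\in\mathcal U_\Lambda$. We define the colouring $f$ block by block, in the order of Lemma~\ref{order}. On each block $B$ it will be injective and will satisfy
\begin{equation}\label{invariant}
f(B)\notin\mathcal U_{L(x)}\quad\text{for every vertex $x$ with a neighbour in $B$.}
\end{equation}

Suppose that all blocks before $B$ have been coloured. For $v\in B$, let $R(v)$ be obtained from $L(v)$ by deleting $f(B')$ for each of the finitely many earlier blocks $B'$ which contain a neighbour of $v$. By \eqref{invariant}, $R(v)\in\mathcal U_{L(v)}$, so $R(v)$ is infinite. It suffices to choose distinct colours $f(v)\in R(v)$, for $v\in B$, so that \eqref{invariant} holds for $B$. If $B$ is finite, then any choice of distinct colours will do.

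Let $B=\{v_0,v_1,\ldots\}$ be infinite, so that its elements have infinite order. A vertex with a neighbour in $B$ is a power or a root of some $v_i$. There are only countably many such powers. By K\"onig's theorem, $\cc$ is not a sum of countably many smaller cardinals. So \eqref{invariant} involves fewer than $\cc$ ultrafilters.

Choose pairwise distinct colours $a_\sigma$, one for each finite binary string $\sigma$, with $a_\sigma\in R(v_i)$ when $\sigma$ has length $i$. For an infinite binary string $\beta$, let $T_\beta$ be the set of all $a_\sigma$ with $\sigma$ an initial segment of $\beta$. Any two of these $\cc$ sets have finite intersection, so a non-principal ultrafilter contains at most one of them. Hence some $T_\beta$ belongs to none of the ultrafilters in \eqref{invariant}. Put $f(v_i)=a_\sigma$, where $\sigma$ is the initial segment of $\beta$ of length $i$. Then $f(B)=T_\beta$, as required.
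\end{proof}

This leads to our second main theorem. The obstruction used in its proof is the well-known one for the complete bipartite graph $K_{\aleph_0,\cc}$; see \cite{komjath} for list colouring of infinite graphs in general.

\begin{thm}\label{exact}
Let $G$ be a group of unbounded exponent and let $N\ge1$ be a cardinal. If $N\ge\cc$ and some element of infinite order has at least $\cc$ roots, then $\chi_N(G)=\aleph_1$. In all other cases $\chi_N(G)=\aleph_0$.
\end{thm}

\begin{proof}
An element $x$ of infinite order gives the infinite clique $\{x^{2^i}:i\ge0\}$, and an element of order $n$ gives a clique of size $\phi(n)$. So $\chi_N(G)\ge\aleph_0$. Take the order of Lemma~\ref{order} and enumerate each block. This well-orders $G$ so that each vertex has countably many earlier neighbours, and greedy colouring gives $\chi_N(G)\le\aleph_1$. If $N<\cc$, or if every element of infinite order has fewer than $\cc$ roots, then Theorem~\ref{magma} gives $\chi_N(G)=\aleph_0$.

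It remains to suppose that $N\ge\cc$ and that $g$ has infinite order and at least $\cc$ roots. Give $g,g^2,g^3,\ldots$ pairwise disjoint countably infinite lists $\Lambda_1,\Lambda_2,\ldots$. There are $\cc$ sets $T$ consisting of one element from each $\Lambda_i$. Choose distinct roots $y_T\notin\langle g\rangle$ of $g$, give $y_T$ the list $T$, and give all remaining elements the list $\Lambda_1$. In a colouring from these lists, the colours of $g,g^2,\ldots$ form one of the sets $T$. As $y_T$ is adjacent to every $g^i$, the colouring is not proper.
\end{proof}

Together with Lemma~\ref{greedy}, this yields a trichotomy for all groups.

\begin{cor}
For every group $G$, the list chromatic number of $\G(G)$ is
\begin{enumerate}\itemsep0pt
\item[\rm(i)] finite, if $G$ has bounded exponent;
\item[\rm(ii)] $\aleph_1$, if some element of infinite order has at least $\cc$ roots;
\item[\rm(iii)] $\aleph_0$, otherwise.
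\end{enumerate}
\end{cor}

\begin{example}
We have $\chi_\ell(\mathbb C^\times)=\aleph_0$. On the other hand $\chi_\ell(\mathrm{GL}(2,\mathbb R))=\aleph_1$, since $(2r)^2=4I$ for every reflection $r$. If $V$ is an elementary abelian $2$-group of cardinality $\aleph_1$, then $\chi_\ell(\mathbb Z\times V)=\aleph_0$ if and only if the Continuum Hypothesis fails.
\end{example}

\subsection{The role of the Axiom of Choice}\label{choice}

In this section we argue in ZF. The authors of \cite{aacns} asked whether groups of finite exponent can be finitely coloured without choice, and they observed that colouring a group of exponent $3$ involves choosing from pairs. We identify the exact principle required. The divisibility argument below is of the kind used by Tarski and Mostowski to compare finite choice axioms; see \cite[Chapter 7]{jech}.

\begin{thm}\label{zf}
In {\rm ZF}, the following statements are equivalent:
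\begin{enumerate}\itemsep0pt
\item[\rm(i)] $\chi(G)=\omega(G)$ for every group $G$ of bounded exponent;
\item[\rm(ii)] the power graph of every abelian group of bounded exponent has a proper colouring by natural numbers;
\item[\rm(iii)] for every $n\ge1$, every family of $n$-element sets has a choice function.
\end{enumerate}
Moreover, the power graphs of all periodic groups can be properly coloured by natural numbers if and only if every family of non-empty finite sets has a choice function.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i) The generators of a cyclic group of order $d$ can be linearly ordered in $\phi(d)!$ ways. Only finitely many $d$ occur, so (iii) provides an ordering of the generators of every cyclic subgroup of $G$. Case~1 in the proof of Theorem~\ref{main} makes no other choices.

(i)$\Rightarrow$(ii) This is clear, since $\omega(G)$ is finite.

(ii)$\Rightarrow$(iii) We use induction on $n$, the case $n=1$ being trivial. Let $Y$ be the union of a family of $n$-sets, where $n\ge2$, and let $p$ be the least prime divisor of $n$. Let $A_p$ be the free $\mathbb Z/p^2\mathbb Z$-module with basis $\{e_y:y\in Y\}$, and fix a proper colouring of $\G(A_p)$ by natural numbers.

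For a $p$-cycle $\pi$ on $Y$ and a point $y$ moved by $\pi$, put
\[v(\pi,y)=\sum_{j=0}^{p-1}(1+p)^je_{\pi^j(y)}.\]
The unit $1+p$ has order $p$ modulo $p^2$, and $v(\pi,y)=(1+p)\,v(\pi,\pi(y))$. So, for fixed $\pi$, the $p$ elements $v(\pi,y)$ are distinct and generate the same cyclic subgroup. They form a clique, and we say that $\pi$ \emph{selects} the point $y$ for which $v(\pi,y)$ has the least colour.

An $n$-set $W\subseteq Y$ supports $n(n-1)\cdots(n-p+1)/p$ cycles of length $p$. This number is not a multiple of $n$, because $p$ divides none of $n-1,\ldots,n-p+1$. Hence these cycles do not select all points of $W$ equally often. The points selected most often form a non-empty proper subset $W'$ of $W$. By induction, applied to each of the sizes $1,\ldots,n-1$, we can choose a point from every $W'$.

For the last assertion, suppose first that periodic groups can be coloured by natural numbers, and let $Y$ be the union of a family of non-empty finite sets. A single colouring of the direct sum of the groups $A_p$, over all primes $p$, defines $W'$ for every finite $W\subseteq Y$ with $|W|\ge2$. Iterating $W\mapsto W'$ until one point remains gives a choice function. Conversely, choice for finite sets lets us order the generators of every finite cyclic subgroup. We then colour $x$ by the pair consisting of $o(x)$ and the position of $x$ among the generators of $\langle x\rangle$.
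\end{proof}

If ZF is consistent, then it does not prove choice for families of pairs \cite[Chapter 5]{jech}, and so it proves none of these statements.

\section{The enhanced power graph}\label{enhanced}

Lemma~\ref{greedy} has no analogue for $\G_e(G)$. Indeed, in $C_6^j$ every element of order $2$ is adjacent to every element of order $3$, so $\chi_\ell(\G_e(C_6^j))\to\infty$ as $j\to\infty$ by \cite{ert}. A bound in terms of the number of lists is nevertheless possible.

We need two known results. Cameron and Phan \cite[Theorem 2]{cp} proved that for each $m$ there are sets $A_1,\ldots,A_m\subseteq\{1,\ldots,m\}$ with $|A_q|=\phi(q)$, such that $A_q\cap A_{q'}=\emptyset$ whenever $q\ne q'$ and $\mathrm{lcm}(q,q')\le m$. Also, the number of positive integers $q$ with $\phi(q)\le y$ is $O(y)$; see \cite{bateman}.

\begin{thm}\label{epg}
Let $G$ be a group with largest element order $m<\infty$, and let $N$ be a positive integer such that $t=\ln(2mN)\le\sqrt m$. Then
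\[m\le\chi_N(\G_e(G))\le m+O(m^{3/4}\sqrt t\,),\]
where the implied constant is absolute.
\end{thm}

\begin{proof}
A cyclic subgroup of order $m$ is a clique, which gives the lower bound. Put $\varepsilon=\sqrt t/m^{1/4}\le1$, $\sigma=4t/\varepsilon$ and $Q=\{q\le m:\phi(q)\le18\sqrt m\}$. Since $|Q|=O(\sqrt m)$,
\[k=\lceil(1+\varepsilon)m+\sigma|Q|\rceil=m+O(m^{3/4}\sqrt t\,).\]

Take an assignment of at most $N$ distinct lists of size $k$. Give each colour at most one label, independently at random. Each label $i\in\{1,\ldots,m\}$ has probability $(1+\varepsilon)/k$, and for each $q\in Q$ an additional label $q^*$ has probability $\sigma/k$. Let $S_q$ be the set of colours whose label is $q^*$ or lies in $A_q$.

For a list $L$, the variable $|L\cap S_q|$ is binomial. We claim that its mean $\mu$ satisfies
\[\mu\ge\big(\sqrt{\phi(q)}+\sqrt{2t}\big)^2.\]
If $q\notin Q$, then $2t<\varepsilon^2\phi(q)/9$, and the right side is at most $(1+\varepsilon/3)^2\phi(q)\le(1+\varepsilon)\phi(q)=\mu$. If $q\in Q$, then $2\sqrt{2t\phi(q)}\le\varepsilon\phi(q)+2t/\varepsilon$, and the right side is at most $(1+\varepsilon)\phi(q)+\sigma=\mu$.

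It follows that $\mu-\sqrt{2t\mu}\ge\phi(q)$, so \eqref{chernoff} gives $\Pr(|L\cap S_q|<\phi(q))\le e^{-t}$. As $mNe^{-t}<1$, there is a labelling with $|L\cap S_q|\ge\phi(q)$ for all lists $L$ and all $q\le m$.

Give the generators of each cyclic subgroup of order $q$ distinct colours from their lists in $S_q$. Adjacent elements of equal order generate the same subgroup, so they have different colours. If adjacent elements have orders $q\ne q'$, then $\mathrm{lcm}(q,q')\le m$, and so $S_q\cap S_{q'}=\emptyset$. Thus the colouring is proper.
\end{proof}

\begin{cor}
Along any sequence of finite groups with $m\to\infty$ and $\ln|G|=o(\sqrt m)$, we have $\chi_\ell(\G_e(G))=(1+o(1))m$.
\end{cor}

\section*{Open problems}

For groups of bounded exponent we have sharp general bounds, but no exact formula for the list chromatic number. The first case to consider is the following.

\begin{ques}
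Is $\chi_\ell(\G(C_n))=\omega(\G(C_n))$ for every $n$?
\end{ques}

The examples in Theorem~\ref{lower} are proper induced subgraphs. For whole power graphs, Remark~\ref{linear} shows that the error term has the right order when $\ln N$ is a sufficiently large constant multiple of $m$.

\begin{ques}
What is the largest possible order of $\chi_N(G)-\omega(G)$ when $\ln N=o(m)$?
\end{ques}

We do not know whether Theorem~\ref{epg} is sharp.

\begin{ques}
Does $\ln N=o(m)$ imply that $\chi_N(\G_e(G))=(1+o(1))m$?
\end{ques}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{aacns} G. Aalipour, S. Akbari, P. J. Cameron, R. Nikandish and F. Shaveisi, On the structure of the power graph and the enhanced power graph of a group, \emph{Electron. J. Combin.} 24(3) (2017), P3.16. Our numbering refers to arXiv:1603.04337v1.

\bibitem{alon} N. Alon, Choice numbers of graphs: a probabilistic approach, \emph{Combin. Probab. Comput.} 1 (1992), 107--114.

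\bibitem{as} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{bateman} P. T. Bateman, The distribution of values of the Euler function, \emph{Acta Arith.} 21 (1972), 329--345.

\bibitem{cameron} P. J. Cameron, Graphs defined on algebras, arXiv:2602.00712 (2026).

\bibitem{cp} P. J. Cameron and V. Phan, Enhanced power graphs of groups are weakly perfect, \emph{Australas. J. Combin.} 85 (2023), 100--105.

\bibitem{ert} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{fmw} M. Feng, X. Ma and K. Wang, The structure and metric dimension of the power graph of a finite group, \emph{European J. Combin.} 43 (2015), 82--97.

\bibitem{fodor} G. Fodor, Proof of a conjecture of P. Erd\H{o}s, \emph{Acta Sci. Math. (Szeged)} 14 (1952), 219--227.

\bibitem{hw} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

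\bibitem{jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{komjath} P. Komj\'ath, The list-chromatic number of infinite graphs, \emph{Israel J. Math.} 196 (2013), 67--94.

\bibitem{shitov} Y. Shitov, Coloring the power graph of a semigroup, \emph{Graphs Combin.} 33 (2017), 485--487.

\end{thebibliography}

\end{document}
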